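\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\supp{\operatorname{supp}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{How Stiff is a Fractal Contact?\protect\footnotetext{AMS 2020 {\it Subject Classification}. Primary 74M15; secondary 60G60, 60G22, 31B15, 35R35.}\protect\footnotetext{{\it Key words and phrases}. Rough contact, normal stiffness, Signorini problem, self-affine surface, fractional Brownian field, multi-scale analysis, log-concavity.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
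\maketitle

\begin{abstract}
An elastic half-space is pressed with a force $F$ against a Gaussian self-affine surface of Hurst exponent $H$. Simulations and scaling arguments predict that at light load the normal stiffness $K(F)$ of the contact behaves like $F^{1/(1+H)}$. We prove this law for every $H\in(0,1)$, for the full elastic problem. For a periodic surface all the moments of $K(F)F^{-1/(1+H)}$ converge, so that $\E K(F)\sim c_HF^{1/(1+H)}$. The exponent holds almost surely, but the prefactor does not self-average: it converges in distribution to a non-constant random variable. The law of this variable is the same for a periodic interface and for a rough punch, and it does not depend on the large scale shape of the surface.
\end{abstract}

\section{Introduction}
We consider the frictionless contact between an elastic half-space and a rigid rough surface. If $\delta(F)$ is the indentation produced by a normal force $F$, the normal stiffness is
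\begin{equation}
K(F)=\frac{dF}{d\delta}.
\end{equation}
Up to material constants, $K$ is also the electrical and the thermal conductance of the contact \cite{Bar}. For a smooth sphere Hertz's theory gives $K\propto F^{1/3}$. Many real surfaces are instead self-affine, with height differences of order $r^H$ at distance $r$, and for them the predicted law is \cite{PPF}, \cite{Pas}
\begin{equation}\label{law}
K(F)\propto F^{\alpha},\qquad \alpha:=\frac1{1+H}.
\end{equation}
The prediction supposes that the load is carried by a single asperity of radius $r$ and height $r^H$, so that $K\approx r$ and $F\approx r^{1+H}$. We will prove \eqref{law}, with exact asymptotics.

The difficulty is that contact takes place near the highest point, where the surface is not typical. The selection of this point biases infinitely many scales, which are not separated. The bias could accumulate and make the summit steeper than $r^H$, or many distant asperities could share the load. We will attach to each scale a dimensionless number which measures the reaction of the constraint ``no point is higher than the summit''. If this number were large, the surface would be pushed so far below the constraint at that scale that the reaction would have to be small. These numbers are therefore bounded. We deduce that few asperities come close to the summit, and that the summit has a limiting shape which forgets the large scales. The stiffness then converges, after rescaling, to that of the limiting shape.

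\section{The Model}
Fix $H\in(0,1)$. Let $\T=\R^2/\Z^2$, and for $x\in\T$ let $|x|$ be the distance to $0$. Sums over $k$ run over $2\pi\Z^2\setminus\{0\}$. The \emph{standard surface} is the continuous centered Gaussian field on $\T$ with covariance
\begin{equation}\label{cov}
\E[h(x)h(y)]=\sum_k|k|^{-2-2H}\cos k\cdot(x-y).
\end{equation}
Heights will only matter up to an additive constant. The contact modulus is normalized to $E^*=2$. We make the following hypotheses.

\renewcommand{\labelenumi}{\bf\Roman{enumi}}
\begin{enumerate}
\item \underline{Hypothesis on the geometry}\\
The nominal contact region $\Omega$ and the elastic kernel $G$ are of one of two kinds.

\emph{Periodic interface:} $\Omega=\T$ and $G(x)=b+\sum_k|k|^{-1}e^{ik\cdot x}$, where $b>0$ is the compliance of the bulk.

\emph{Punch:} $\Omega$ is the closure of a planar Lipschitz domain of diameter less than $1/4$, also regarded as a subset of $\T$, and $G(x)=1/(2\pi|x|)$.

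In both cases $G(x)-1/(2\pi|x|)$ is bounded and continuous.

\item \underline{Hypothesis on the surface}\\
The surface $h$ is a random continuous function on $\Omega$. Modulo constants, its law is absolutely continuous with respect to that of the standard surface restricted to $\Omega$.
\end{enumerate}

The gap at first touch is $D=\max_\Omega h-h$. A pressure is a finite positive measure $p$ on $\Omega$. We write $Gp=G*p$ for the displacement it produces, and $I(p)=\int Gp\,dp$. The contact pressure $p_F$ under the load $F$ is the minimizer in
\begin{equation}\label{psi}
\Psi(F):=\min\Big\{\int D\,dp+\frac12I(p)\;:\;p(\Omega)=F\Big\}.
\end{equation}
The indentation and the stiffness are
\begin{equation}
\delta(F):=\Psi'(F),\qquad K(F):=1/\delta'(F).
\end{equation}
Here $\delta'$ is the right derivative, which exists by lemma \ref{concave}.

\begin{Remark}
Hypothesis {\bf II} allows one to add any smooth shape to the standard surface. It also allows one to replace finitely many variances in \eqref{cov} by other positive numbers, which produces a roll-off in the spectrum. For a punch it covers the planar fractional Brownian field with the same spectrum, since the decomposition \eqref{dec} below holds for that field with another smooth part.
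\end{Remark}

\section{A reminder on the contact problem}
We use the following facts of potential theory (\cite{Lan}, chapters I and II; see \cite{ST} for external fields). A property holds \emph{quasi-everywhere} (q.e.) if it holds almost everywhere for each measure of finite energy. The form $I$ is strictly positive definite, the minimizer $p_F$ exists and is unique, and there is a constant $\delta(F)$ such that
\begin{equation}\label{sig}
Gp_F+D\geq\delta(F)\ \text{ q.e. on }\Omega,\qquad Gp_F+D\leq\delta(F)\ \text{ on }\supp p_F.
\end{equation}
These are Signorini's conditions. A compact set $S$ of positive capacity carries an equilibrium probability measure $\omega$, and with $\gamma=I(\omega)$,
\begin{equation}\label{fro}
G\omega=\gamma\ \text{ q.e. on }S,\qquad G\omega\leq\gamma\ \text{ everywhere}.
\end{equation}
The last inequality is Frostman's maximum principle. Its usual proof applies on the torus. Indeed $\omega$ is an increasing limit of restrictions $\omega_j$ with continuous potentials, and $G\omega_j$ cannot attain its maximum outside $\supp\omega_j$, where $(-\Delta)^{1/2}G\omega_j=-\omega_j(\T)<0$.

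The next lemma is the familiar fact that a contact stiffens under load. It holds for every continuous surface, and also when $\Omega$ is a closed disc of any radius and $G=1/(2\pi|x|)$.

\begin{Lemma}\label{concave}
The constant in \eqref{sig} equals $\Psi'(F)$. The function $\delta$ is nondecreasing and concave, and $\delta(0+)=0$. Consequently, whenever $\delta(F')>\delta(F)$,
\begin{equation}\label{conc}
\Psi(F)\leq F\delta(F)\leq2\Psi(F),\qquad \frac{F}{\delta(F)}\leq K(F)\leq\frac{F'}{\delta(F')-\delta(F)}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $F=(1-\lambda)F_0+\lambda F_1$ and $q=(1-\lambda)p_{F_0}+\lambda p_{F_1}$. Let $\omega$ be the equilibrium measure of $\supp p_F$. By \eqref{sig} and \eqref{fro},
\[
(1-\lambda)\delta(F_0)+\lambda\delta(F_1)\leq\int(Gq+D)\,d\omega\leq F\gamma+\int D\,d\omega=\int(Gp_F+D)\,d\omega=\delta(F).
\]
So $\delta$ is concave, hence continuous on $(0,\infty)$. By \eqref{sig} and the convexity of the energy, $\delta(F)$ is a subgradient of the convex function $\Psi$. Thus $\Psi$ is $C^1$ and $\Psi'=\delta$. Testing \eqref{psi} with a uniform pressure near a zero of $D$ gives $\Psi(F)/F\to0$ as $F\downarrow0$.
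\end{proof}

In the periodic case, changing $b$ adds a multiple of $F$ to $\delta$ and a constant to $1/K$, while $\delta\geq bF$ and $1/K\geq b$. Hence the results below hold for every $b>0$ as soon as they hold for one. From now on we take $b$ so large that $G(x)\geq c/|x|$. Then \eqref{sig} gives, in both geometries,
\begin{equation}\label{supp}
\supp p_F\subset\{D\leq\delta(F)\},\qquad I(p_F)\leq F\delta(F).
\end{equation}

\section{Main results}
\subsection{The power law and its prefactor}
Recall that $\alpha=1/(1+H)$. The following theorem is proven in subsection \ref{slaw}.

\begin{Theorem}\label{tlaw}
For every $H\in(0,1)$ there is a random pair $(\kappa_H,\Delta_H)\in(0,\infty)^2$, whose law depends only on $H$, such that under hypotheses {\bf I} and {\bf II}
\begin{equation}
\Big(\frac{K(F)}{F^{\alpha}},\frac{\delta(F)}{F^{1-\alpha}}\Big)\longrightarrow(\kappa_H,\Delta_H)\quad\text{in law as }F\downarrow0.
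\end{equation}
The variable $\kappa_H$ is not almost surely constant.
\end{Theorem}

An average over samples could still be dominated by rare surfaces with many summits of nearly equal height. We show in subsection \ref{smom} that it is not.

\begin{Theorem}\label{tmom}
For the periodic interface with the standard surface, and for every $q\in\R$, the moments $\E\kappa_H^q$ and $\E\Delta_H^q$ are finite and, as $F\downarrow0$,
\begin{equation}
\E\big[K(F)^q\big]\sim\E[\kappa_H^q]\,F^{q/(1+H)},\qquad \E\big[\delta(F)^q\big]\sim\E[\Delta_H^q]\,F^{qH/(1+H)}.
\end{equation}
\end{Theorem}

The exponent can be read on a single sample (subsection \ref{sas}).

\begin{Theorem}\label{tas}
Under hypotheses {\bf I} and {\bf II}, almost surely,
\begin{equation}
\lim_{F\downarrow0}\frac{\ln K(F)}{\ln F}=\frac1{1+H}.
\end{equation}
\end{Theorem}

\begin{Remark}
For a contact modulus $E^*$ and the surface $ah$, theorem \ref{tlaw} reads $K\approx\frac{E^*}2\kappa_H\big(2F/(aE^*)\big)^{\alpha}$. The variable $\kappa_H$ is the stiffness at unit load of a random self-similar indenter, constructed in proposition \ref{tangent}. We do not compute its law. The size of the system is fixed throughout, and we do not treat the regime $K\propto F$ expected when many distant summits share the load \cite{Per}.
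\end{Remark}

\subsection{Surfaces with a finite number of scales}
A simulated surface has a shortest wavelength. The law persists as long as the radius $F^\alpha$ of the contact is well above it.

\begin{Corollary}\label{ccut}
For the periodic interface, replace the standard surface by its projection $h^N$ on the modes $|k|\leq N$. If $F\to0$ and $N\to\infty$ with $(NF^\alpha)^H/\sqrt{\ln N}\to\infty$, then $K(F)F^{-\alpha}$ converges in law to $\kappa_H$.
\end{Corollary}

\paragraph{Earlier work.}
Scaling arguments for the load on a self-affine summit go back at least to Roux, Schmittbuhl, Vilotte and Hansen \cite{RSVH}. Pohrt and Popov \cite{PP} simulated a rough square punch and fitted a power law with exponent $0.2567\,(3-H)$. Pohrt, Popov and Filippov \cite{PPF} revised the fit and gave a scaling argument for $1/(1+H)$. These results appeared to conflict with the linear law of Persson \cite{Per}. Pastewka, Prodanov, Lorenz, M\"user, Robbins and Persson \cite{Pas} explained the power law as a finite size effect. They derived \eqref{law} by applying Persson's approximate theory inside one Hertzian asperity, and noted large fluctuations of the prefactor between samples. To our knowledge there was no proof of \eqref{law} for any $H$, even at the level of the exponent. Theorems \ref{tlaw} and \ref{tas} cover the geometries of both \cite{PP} and \cite{Pas}.

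On the probabilistic side, the link between the location of the maximum and the event that a field stays below its value at a point is central in Molchan's work \cite{Mol}. M\"onch \cite{Mon} constructed the tangent process at the maximum of one-dimensional fractional Brownian motion with $H<1/2$. One step of our proof (proposition \ref{tangent}) is a planar statement of this type. Harg\'e's inequality, which we use repeatedly, also appears in recent work on persistence \cite{Sharp}.

\section{Proofs}
Until subsection \ref{spunch}, $h$ is the standard surface on $\T$. The constants $c,C$ never depend on the scale or on the grid introduced below. We refer to \cite{Bog} for the Cameron--Martin formula, Gaussian concentration and Dudley's bound. The Cameron--Martin norm of $h$, modulo constants, is
\[
\|f\|^2=\sum_k|k|^{2+2H}|\hat f(k)|^2.
\]
We write $\xi_f$ for the centered Gaussian variable of variance $\|f\|^2$ such that $\Cov(\xi_f,h(\cdot))=f$ modulo constants. Call $f$ a \emph{bump of scale $\rho$} if it is supported in a ball of radius $C\rho$ and $|\nabla^jf|\leq C\rho^{H-j}$ for $j=0,1,2$. Interpolation between the Sobolev norms of orders one and two gives $\|f\|\leq C$ for such $f$.

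On any fixed compact set, $h$ has almost surely a unique maximum point (\cite{KP}, lemma 2.6). Let $x^*$ be the maximum point on $\T$, and put
\[
X(y)=h(x^*)-h(x^*+y),\qquad S_rX(y)=r^{-H}X(ry)\quad(y\in\R^2).
\]
By stationarity, $x^*$ is uniformly distributed and independent of $X$.

\subsection{Conditioning on the position of the summit}
Let $\T_n=(n^{-1}\Z/\Z)^2$, and let $x_n$ be the maximum point of $h$ on $\T_n$. Then $x_n\to x^*$ almost surely. Put $X^0=h(0)-h$ and
\[
\P_n=\P[\,\cdot\mid x_n=0]=\P[\,\cdot\mid X^0\geq0\text{ on }\T_n].
\]
By stationarity the law of $X^0$ under $\P_n$ is the law of $h(x_n)-h(x_n+\cdot)$, which converges uniformly to $X$.

We have conditioned a Gaussian measure on a convex set. Let $\zeta$ be a centered Gaussian element of a separable Banach space, jointly Gaussian with $h$. Harg\'e's inequality \cite{Har} states that for every continuous convex $\Phi$ of at most exponential growth,
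\begin{equation}\label{harge}
\E_n\Phi(\zeta-\E_n\zeta)\leq\E\Phi(\zeta).
\end{equation}
The Brascamp--Lieb inequality \cite{BL} states that if $\Phi$ is bounded, continuous and $L$-Lipschitz along the Cameron--Martin space, then
\begin{equation}\label{bl}
\Var_n\Phi(\zeta)\leq L^2.
\end{equation}
Both follow from their finite dimensional versions by expanding $\zeta$ in an orthonormal basis of Gaussian variables whose first elements span the $X^0(y)$, $y\in\T_n$.

For a function $\varphi$ on $\T_n\setminus\{0\}$ define
\[
Z(\varphi)=\frac{\P[X^0\geq\varphi\text{ on }\T_n\setminus\{0\}]}{\P[x_n=0]},\qquad J(y)=-\frac{\partial Z}{\partial\varphi(y)}(0).
\]
The function $Z$ is smooth because $(X^0(y))_{y\in\T_n\setminus\{0\}}$ is nondegenerate. We call $J$ the \emph{reaction}. It is nonnegative, and it is even because $h(-\cdot)$ has the law of $h$. If $\xi$ is centered and jointly Gaussian with $h$, the Cameron--Martin formula gives
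\begin{equation}\label{cm}
\E_n\big[e^{t\xi-t^2\E\xi^2/2}\big]=Z\big(-t\Cov(\xi,X^0)\big).
\end{equation}
Differentiating at $t=0$ and translating, we obtain for every $x\in\T_n$
\begin{equation}\label{mean}
\E[\xi\mid x_n=x]=\sum_yJ(y)\Cov\big(\xi,h(x)-h(x+y)\big).
\end{equation}
Moreover, if $\varphi\geq0$ is smooth on $\T$ and $\varphi(0)=0$, then
\begin{equation}\label{two}
\exp\Big(-\sum_yJ(y)\varphi(y)-\tfrac12\|\varphi\|^2\Big)\leq\P_n[X^0\geq\varphi\text{ on }\T_n]\leq\exp\Big(-\sum_yJ(y)\varphi(y)\Big).
\end{equation}
Indeed the middle term is $Z(\varphi)$. The lower bound is Jensen's inequality in \eqref{cm}. The upper bound holds because $\ln Z$ is concave, by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}.

\subsection{The reaction is bounded at every scale}
For $0<\rho\leq1/2$ define the dimensionless reaction at scale $\rho$ by
\[
a(\rho)=\rho^H\sum_{\rho\leq|y|\leq2\rho}J(y).
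\]

\begin{Proposition}\label{react}
One has $a(\rho)\leq C$, uniformly in $\rho$ and $n$. Consequently, for $0<s\leq1$,
\begin{equation}\label{J}
\sum_yJ(y)\min(1,|y|/s)\leq Cs^{-H}.
\end{equation}
\end{Proposition}
\begin{proof}
Let $m=\E_nX^0$. Since $J$ is even, \eqref{mean} gives
\begin{equation}\label{m}
m(x)=\sum_yJ(y)\Gamma(x,y),\qquad\Gamma(x,y)=\sum_k\frac{(1-\cos k\cdot x)(1-\cos k\cdot y)}{|k|^{2+2H}}\geq0.
\end{equation}
Let $U=\{\rho/2\leq|y|\leq4\rho\}$. We claim that $\Gamma\geq c\rho^{2H}$ on $U\times U$. As $\rho\to0$, the Riemann sum $\rho^{-2H}\Gamma(\rho u,\rho v)$ converges to a continuous positive function, uniformly for $|u|,|v|\in[1/2,4]$. For $\rho$ bounded below we use that $\Gamma$ is continuous and positive on $(\T\setminus\{0\})^2$. Positivity holds because $\Z^2$ is not the union of two proper subgroups. This proves the claim, and therefore
\[
m\geq c\,a(\rho)\rho^H\quad\text{on }U.
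\]
On the other hand, by \eqref{harge} and Dudley's bound,
\[
\E_n\sup_U|X^0-m|\leq\E\sup_U|X^0|\leq C\rho^H.
\]
Suppose that $c\,a(\rho)\geq2C+1$. By Markov's inequality, $X^0\geq\rho^H$ on $U$ with $\P_n$-probability at least $1/2$. Let $0\leq\chi_\rho\leq1$ be a smooth cut-off supported in $U$, equal to $1$ on $\{\rho\leq|y|\leq2\rho\}$, and such that $\rho^H\chi_\rho$ is a bump of scale $\rho$. The upper bound in \eqref{two} with $\varphi=\rho^H\chi_\rho$ gives $1/2\leq e^{-a(\rho)}$. Thus in all cases $a(\rho)\leq\max(\ln2,(2C+1)/c)$. Summing over dyadic $\rho$ gives \eqref{J}, since $0<H<1$.
\end{proof}

\begin{Proposition}\label{env}
For $q\geq1$ and $\rho,t>0$,
\begin{equation}\label{up}
\E|X(x)-X(x')|^q\leq C_q|x-x'|^{qH},\qquad\E\sup_{|y|\leq\rho}X(y)^q\leq C_q\rho^{qH},
\end{equation}
\begin{equation}\label{low}
\P\Big[\inf_{|y|\geq\rho}X(y)<t\Big]\leq Ct\rho^{-H}.
\end{equation}
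Moreover, for every bump $f$, every $\lambda\in\R$, every $x\in\T_n$ and every ball $B$,
\begin{equation}\label{expo}
\E[e^{\lambda\xi_f}\mid x_n=x]\leq C_\lambda,\qquad\E[e^{\lambda\xi_f}\mid x^*\in B]\leq C_\lambda.
\end{equation}
\end{Proposition}
\begin{proof}
By \eqref{J}, $\sum_yJ(y)(1-\cos k\cdot y)\leq C|k|^H$. So \eqref{m} gives
\[
|m(x)-m(x')|\leq C\sum_k|k|^{-2-H}\min(1,|k||x-x'|)\leq C|x-x'|^H.
\]
With \eqref{harge} and Fatou's lemma this proves the first bound in \eqref{up}. The second follows from Kolmogorov's criterion applied to $S_\rho X$.

The lower bound in \eqref{two}, with $\varphi=t\chi_\rho$, shows that $X^0<t$ at some grid point of $\{\rho\leq|y|\leq2\rho\}$ with $\P_n$-probability at most $Ct\rho^{-H}+Ct^2\rho^{-2H}$. A probability being at most $1$, it is bounded by $Ct\rho^{-H}$. We sum over the scales $2^j\rho$, $j\geq-1$, and let $n\to\infty$ to get \eqref{low}.

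If $f$ is a bump of scale $\rho$, then $|f(x)-f(x+y)|\leq C\rho^H\min(1,|y|/\rho)$. Hence $|\E[\xi_f\mid x_n=x]|\leq C$ by \eqref{mean} and \eqref{J}. Now \eqref{harge} gives the first bound in \eqref{expo}. The second follows by averaging over $x\in B$ and using Fatou's lemma.
\end{proof}

\subsection{Counting the asperities which compete with the summit}
Let $V_\rho$ be the area of the closed $\rho$-neighborhood of the set $\{h\geq\max h-\rho^H\}$. Thus $V_\rho/\rho^2$ counts the asperities of radius $\rho$ which come within $\rho^H$ of the summit.

\begin{Proposition}\label{count}
For every $q\geq1$, $M_q:=\sup_{\rho>0}\E[(V_\rho/\rho^2)^q]$ is finite.
\end{Proposition}
\begin{proof}
We may assume $\rho\leq1/20$. Let $0\leq f_z\leq2\rho^H$ be a bump supported in $B(z,2\rho)$ and equal to $2\rho^H$ on $\bar B(z,\rho)$. If $z$ belongs to the neighborhood defining $V_\rho(h)$, then $h+f_z$ attains its maximum in $B(z,2\rho)$. Furthermore
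\[
\{h\geq\max h-\rho^H\}\subset\{h+f_z\geq\max(h+f_z)-3\rho^H\},
\]
so that $V_\rho(h)\leq V_{\rho'}(h+f_z)$ with $\rho'=3^{1/H}\rho$. By the Cameron--Martin formula, for $q\geq0$,
\[
\E V_\rho^{q+1}\leq\int_\T\E\big[1_{x^*\in B(z,2\rho)}V_{\rho'}^q\,e^{\xi_{f_z}}\big]dz=4\pi\rho^2\int_\T\E\big[V_{\rho'}^q\,e^{\xi_{f_z}}\,\big|\,x^*\in B(z,2\rho)\big]dz.
\]
For $q=0$, \eqref{expo} gives $M_1<\infty$. For $q>0$ we use H\"older's inequality, \eqref{expo} and the independence of $V_{\rho'}$ and $x^*$. This gives $M_{q+1}\leq C_q(1+M_{q+1/2})$, and we conclude by induction.
\end{proof}

\subsection{Decomposition with two scales}
Let $\psi\geq0$ be smooth, radial and supported in the unit disc $B_1$. Normalize it by $\int_0^\infty s^{1+2H}|\hat\psi(sv)|^2ds=1$ for $|v|=1$. Let $s_0=1/20$, let $W$ be a white noise on $\T\times(0,s_0)$, and for a Borel subset $S$ of this space put
\[
h_S(x)=\int_Ss^{H-3/2}\psi\Big(\frac{x-y}s\Big)W(dy\,ds).
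\]
The Fourier coefficients of $h_{\T\times(0,s_0)}$ have variances $\int_0^{s_0}s^{1+2H}|\hat\psi(sk)|^2ds$. These are comparable to $(1+|k|)^{-2-2H}$, and they fall short of $|k|^{-2-2H}$ by a rapidly decreasing sequence. We may therefore assume that, modulo constants,
\begin{equation}\label{dec}
h=h_{\T\times(0,s_0)}+g,
\end{equation}
where $g$ is a smooth stationary Gaussian field independent of $W$.

Fix $z\in\T$ and $r\leq s_0$. We split $h=\ell+e$, where $\ell=h_{B(z,3r)\times(0,r)}$. The two fields are independent, and $\ell$ is supported in $B(z,4r)$. On $\bar B(z,2r)$ the field $e$ equals $h_{\T\times(r,s_0)}+g$, so it is smooth there.

The law of $L=r^{-H}\ell(z+r\,\cdot)$ on $\bar B_4$ does not depend on $z$ or $r$. On $\bar B_2$, $L$ is the restriction of a stationary planar field with spectral density comparable to $(1+|k|)^{-2-2H}$. Hence $C^2(\bar B_2)$ embeds continuously in the Cameron--Martin space of $L|_{\bar B_2}$. Put
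\[
Y(z,r)=r^{-H}\Big(\sup_\T|\ell|+\sup_{B(z,2r)}\big(r|\nabla e|+r^2|\nabla^2e|\big)\Big).
\]

\begin{Lemma}\label{good}
One has $\E Y(z,r)\leq C$ and $\E[Y(z,r)\mid x^*\in B(z,r)]\leq C$.
\end{Lemma}
\begin{proof}
The first bound follows by scaling for $\ell$, and by summing over dyadic ranges of $s$ for $e$. For the second, let $S=S'\times(s_1,s_2)$. For $j\leq2$ and all $w,x,y$,
\[
\big|\Cov\big(\nabla^jh_S(w),h(x)-h(x+y)\big)\big|\leq C\int_{s_1}^{s_2}s^{2H-1-j}\min(1,|y|/s)\,ds.
\]
The corresponding covariance for $\nabla^jg$ is at most $C|y|$. By \eqref{mean} and \eqref{J},
\[
\big|\E[\nabla^jh_S(w)\mid x_n=x]\big|\leq C\int_{s_1}^{s_2}s^{H-1-j}ds,\qquad\big|\E[\nabla^jg(w)\mid x_n=x]\big|\leq C.
\]
So the conditional mean of $\ell$ is $O(r^H)$, and that of $\nabla^je$ on $B(z,2r)$ is $O(r^{H-j})$ for $j=1,2$. Since $Y$ is a seminorm of $(\ell,e)$, \eqref{harge} gives $\E[Y\mid x_n=x]\leq C+\E Y$. We average over $x\in B(z,r)$ and use Fatou's lemma.
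\end{proof}

Let $\Omega$ be as in hypothesis {\bf I}, and let $x_\Omega$ be the maximum point of $h$ on $\Omega$. For $A\geq1$ consider the following event, which depends only on $e$:
\[
\mathcal G=\Big\{\sup_\Omega e\leq e(z)+3Ar^H,\quad\sup_{B(z,2r)}\big(r|\nabla e|+r^2|\nabla^2e|\big)\leq Ar^H\Big\}.
\]

\begin{Lemma}\label{resample}
The event $\{x_\Omega\in B(z,r),\ Y(z,r)\leq A\}$ is contained in $\mathcal G$. If $0<\eta\leq1$ and $B(w,\eta r)\subset\Omega\cap B(z,2r)$, then
\begin{equation}
\P[\mathcal G]\leq C_{A,\eta}\,\P[x_\Omega\in B(w,\eta r)].
\end{equation}
\end{Lemma}
\begin{proof}
On the first event, $\sup_\Omega e\leq h(x_\Omega)+Ar^H\leq e(x_\Omega)+2Ar^H\leq e(z)+3Ar^H$.

On $\mathcal G$ we have $\sup_\Omega e\leq e(w)+5Ar^H$. So $x_\Omega\in B(w,\eta r)$ if in addition
\begin{equation}\label{win}
\ell(w)>5Ar^H+\sup_{\T\setminus B(w,\eta r)}\ell.
\end{equation}
This event is independent of $\mathcal G$, and it remains to bound its probability from below. The function $f=r^{-H}\Cov\big(\ell(\cdot),h_{\T\times(0,\eta r/2)}(w)\big)$ vanishes outside $B(w,\eta r)$. It satisfies $f(w)=c_\eta r^H$, and its norm in the Cameron--Martin space of $\ell$ is at most $C$. With probability at least $1/2$ one has $\sup|\ell|\leq Cr^H$, and then $\ell+Mf$ satisfies \eqref{win} for some $M=M(A,\eta)$. By the Cameron--Martin formula, \eqref{win} has probability at least $c_{A,\eta}>0$.
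\end{proof}

\subsection{The shape of the summit}
We first show that the small scales of $X$ forget any fixed information.

\begin{Lemma}\label{forget}
Let $\phi$ be a bounded Lipschitz function on $C(\bar B_R)$ and let $Q$ be an integrable random variable. Then $\E[Q\,\phi(S_rX)]-\E[Q]\,\E[\phi(S_rX)]\to0$ as $r\to0$.
\end{Lemma}
\begin{proof}
Let $r_1\leq1$ and $r_{j+1}\leq r_j/2$. Let $f(0)=0$, and let $b_i$ be the Cameron--Martin norm of the part of $f$ with $2^i\leq|k|<2^{i+1}$. By the Cauchy--Schwarz inequality in each block,
\[
\sup_{B_R}|S_{r_j}f|\leq C_R\sum_ib_i\min\big((2^ir_j)^{-H},(2^ir_j)^{1-H}\big).
\]
Schur's test gives $\sum_j\sup_{B_R}|S_{r_j}f|^2\leq C_R\|f\|^2$. A finite sum $\sum_jc_j\phi(S_{r_j}\cdot)$ is thus Lipschitz along the Cameron--Martin space, with constant $C_\phi(\sum c_j^2)^{1/2}$. Applying \eqref{bl} and letting $n\to\infty$,
\[
\Var\Big(\sum_jc_j\phi(S_{r_j}X)\Big)\leq C_\phi^2\sum_jc_j^2.
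\]
By duality, $\sum_j\Cov(Q,\phi(S_{r_j}X))^2<\infty$ if $Q\in L^2$. Every sequence tending to $0$ has a subsequence of the above kind, so the lemma holds for $Q\in L^2$. It extends to $L^1$ since $\phi$ is bounded.
\end{proof}

\begin{Proposition}\label{tangent}
There is a random continuous function $X_\infty\geq0$ on $\R^2$, with $X_\infty(0)=0$, such that:

(a) under every probability $\P'\ll\P$, $S_rX\to X_\infty$ in law, locally uniformly, as $r\to0$;

(b) $S_\lambda X_\infty$ has the law of $X_\infty$ for all $\lambda>0$, and almost surely $X_\infty(y)\to\infty$ as $|y|\to\infty$;

(c) if $0\leq\varphi\in C_c^\infty(\R^2\setminus\{0\})$, the law of $X_\infty+\varphi$ is absolutely continuous with respect to that of $X_\infty$.
\end{Proposition}
\begin{proof}
The laws $\mu_r$ of $S_rX$ are tight by \eqref{up}. Let $\mu$ be a limit point of $T^{-1}\int_0^T\mu_{e^{-t}}dt$ as $T\to\infty$. It is invariant under every $S_\lambda$, and we let $X_\infty$ have law $\mu$. Write $\bar\mu$ and $\bar\mu_r$ for the laws of the restrictions to $\bar B_{1/2}$. We will show that
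\begin{equation}\label{ac}
\bar\mu\ll\bar\mu_{s_0}.
\end{equation}

If $u\in C(\bar B_2)$ has a unique maximum point $x_u$, and $x_u\in B_1$, define $\Theta u=u(x_u)-u(x_u+\cdot)\in C(\bar B_{1/2})$. For a Borel set $N\subset C(\bar B_{1/2})$, let $\nu(N)$ be the probability that $\Theta L$ is defined and belongs to $N$.

Take $\Omega=\T$. If $x^*\in B(z,r)$, then on $\bar B_{1/2}$ we have $S_rX=\Theta(L+f)$, where $f=r^{-H}(e(z+r\,\cdot)-e(z))$ is independent of $L$. On $\mathcal G$ the norm of $f$ in $C^2(\bar B_2)$ is at most $CA$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give, on $\mathcal G$,
\[
\P[\Theta(L+f)\in N\mid e]\leq C_A\,\nu(N)^{1/2}.
\]
By lemma \ref{resample}, $\P[\mathcal G]\leq C_A\P[x^*\in B(z,r)]$. Since $X$ is independent of $x^*$, lemma \ref{good} now yields
\[
\bar\mu_r(N)=\P\big[S_rX|_{\bar B_{1/2}}\in N\,\big|\,x^*\in B(z,r)\big]\leq\frac CA+C_A\,\nu(N)^{1/2}.
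\]
For open $N$ this bound passes to $\bar\mu$. As $\nu$ is outer regular and $A$ is arbitrary, $\bar\mu\ll\nu$.

Next take $r=s_0$, so that $\ell=h-g$ on $\bar B(z,2r)$. Let $0\leq\chi\leq1$ be smooth, supported in $B(z,2r)$ and equal to $1$ on $B(z,3r/2)$. If $\Theta L$ is defined, then for all large integers $M$ the function $h-g+M\chi$ has its global maximum at $z+rx_L$, and its rescaled profile on $\bar B_{1/2}$ is $\Theta L$. Smooth functions belong to the Cameron--Martin space of $h-g$, so the laws of $h-g+M\chi$ and of $h$ are equivalent. Hence $\nu\ll\bar\mu_{s_0}$, which proves \eqref{ac}.

Let $Q$ be the density in \eqref{ac} evaluated at $S_{s_0}X$, and let $\phi$ be as in lemma \ref{forget}. If $\lambda R\leq1/2$, then
\[
\E[Q\,\phi(S_{\lambda s_0}X)]=\E\phi(S_\lambda X_\infty)=\E\phi(X_\infty).
\]
By lemma \ref{forget}, $\E\phi(S_rX)\to\E\phi(X_\infty)$. A second application of that lemma, with $Q=d\P'/d\P$, proves (a). The bound \eqref{low} passes to $X_\infty$, which completes (b).

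For (c) let $\varphi_r=r^H\varphi(\cdot/r)$, which is a bump of scale $r$. Let $\Phi\geq0$ be bounded and continuous. Since $\{X^0\geq\varphi_r\text{ on }\T_n\}\subset\{x_n=0\}$, the Cameron--Martin formula and \eqref{expo} give
\[
\E_n\Phi(S_rX^0+\varphi)\leq\E_n\big[\Phi(S_rX^0)\,e^{-\xi_{\varphi_r}}\big]\leq C_\varphi\big(\E_n\Phi(S_rX^0)^2\big)^{1/2}.
\]
Letting $n\to\infty$ and then $r\to0$, we get $\E\Phi(X_\infty+\varphi)\leq C_\varphi(\E\Phi(X_\infty)^2)^{1/2}$. This implies (c).
\end{proof}

\subsection{Transfer to the punch and to general surfaces}\label{spunch}
\begin{Lemma}\label{edge}
For a punch, almost surely $x_\Omega\notin\partial\Omega$.
\end{Lemma}
\begin{proof}
Let $z_j(x)$ be the center of the dyadic square of side $2^{-j}$ containing $x$. We first show that for $A$ large, almost surely,
\begin{equation}\label{io}
\text{for every }x\in\T,\quad Y(z_j(x),2^{-j})\leq A\ \text{ for infinitely many }j.
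\end{equation}
Shift $(W,g)$ by a Cameron--Martin vector of norm $1$, and let $w_i$ be the $L^2$ norm of its first component on $\T\times(2^{-i-1},2^{-i})$. By the Cauchy--Schwarz inequality, this layer changes the derivatives of order $m$ of any $h_S$ by at most $C2^{-i(H-m)}w_i$. So $Y(z,2^{-j})$ changes by at most $C\sum_i2^{-\theta|i-j|}w_i+C2^{-\theta j}$, where $\theta=\min(H,1-H)$.

It follows that for fixed $x$ the sum $\sum_{n<j\leq2n}Y(z_j(x),2^{-j})$ is $C\sqrt n$-Lipschitz. Its mean is at most $Cn$. By Gaussian concentration it exceeds $An$ with probability at most $e^{-c(A-C)^2n}$. As $x$ varies there are only $4^{2n}$ such sums, so \eqref{io} follows from the Borel--Cantelli lemma.

Let $r=2^{-j}\leq s_0$, and let $z$ be the center of a dyadic square of side $r$ which meets $\partial\Omega$. Since $\Omega$ is Lipschitz, there is a ball $B(w,2\eta r)\subset\Omega\cap B(z,2r)$, with $\eta$ depending only on $\Omega$. By lemma \ref{resample},
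\[
\P[x_\Omega\in B(z,r),\ Y(z,r)\leq A]\leq C\,\P[x_\Omega\in B(w,\eta r)].
\]
The points of $B(w,\eta r)$ are within $2r$ of $z$, and at distance between $\eta r$ and $3r$ from $\partial\Omega$. These balls therefore have bounded overlap as $j$ and $z$ vary, and the right hand sides are summable. So only finitely many of the events on the left occur. By \eqref{io}, infinitely many would occur if $x_\Omega\in\partial\Omega$.
\end{proof}

\begin{Proposition}\label{transfer}
Assume {\bf I} and {\bf II}, and put $X(y)=D(x_\Omega+y)$. Then $S_rX\to X_\infty$ in law, locally uniformly, and for every $M$
\begin{equation}\label{far}
\lim_{R\to\infty}\limsup_{r\to0}\P\Big[\inf_{|y|\geq Rr}X(y)\leq Mr^H\Big]=0.
\end{equation}
Moreover, almost surely, for every $\epsilon\in(0,H)$ there are $c,C>0$ such that
\begin{equation}\label{asenv}
c|y|^{H+\epsilon}\leq X(y)\leq C|y|^{H-\epsilon}\quad\text{whenever }x_\Omega+y\in\Omega.
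\end{equation}
\end{Proposition}
\begin{proof}
For the standard periodic surface these statements follow from propositions \ref{tangent} and \ref{env}, with the Borel--Cantelli lemma on dyadic scales for \eqref{asenv}. They remain true under any $\P'\ll\P$, which settles the periodic case.

For a punch, realize the surface as $h|_\Omega$ under some $\P'\ll\P$. For each ball $B$ with rational center and radius whose double $2B$ lies in $\Omega$, fix a smooth $0\leq\chi_B\leq1$ supported in $2B$ and equal to $1$ on $B$. By lemma \ref{edge}, almost surely there are such a ball $B\ni x_\Omega$ and an integer $M'$ for which $h+M'\chi_B$ has its maximum over $\T$ at $x_\Omega$.

Condition on the first such pair $(B,M')$ in a fixed enumeration. The conditional law of $h+M'\chi_B$ satisfies {\bf II} on $\T$, and its gap function equals $D$ on $B$. Moreover $\inf_{\Omega\setminus B}D>0$ almost surely. The three statements thus hold conditionally, and we sum over the pairs.
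\end{proof}

\subsection{The limit law: proof of theorem \ref{tlaw} and corollary \ref{ccut}}\label{slaw}
For $u\in C(\bar B_R)$ let $\Psi^R(t;u)$ be the minimum \eqref{psi} with $\Omega=\bar B_R$, $D=u$, $G=1/(2\pi|x|)$ and load $t$. It is $t$-Lipschitz in $u$ for the uniform norm.

\paragraph{The limiting indenter.}
Let $u\geq0$ and $u(0)=0$. Testing with the uniform pressure on $B_1$ and using \eqref{conc}, we see that the indentation at load $t$ is at most $2\sup_{B_1}u+Ct$. By \eqref{supp},
\begin{equation}\label{loc}
\text{the minimizer is supported in }\Big\{u\leq2\sup_{B_1}u+Ct\Big\}.
\end{equation}
Since $X_\infty$ tends to infinity, $\Psi^R(t;X_\infty)$ does not depend on $R$ for $R$ large, locally uniformly in $t$. Call this value $\Psi_\infty(t)$, and put $\delta_\infty=\Psi_\infty'$. By lemma \ref{concave}, $\delta_\infty$ is concave and nondecreasing, with $\delta_\infty(0+)=0$. It is unbounded: otherwise, by \eqref{supp}, all the minimizers would lie in a fixed disc and we would have $\delta_\infty(t)\geq ct$. Hence $0<\delta_\infty'<\infty$ on $(0,\infty)$.

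A change of variables gives
\begin{equation}\label{ss}
\Psi_\infty(t;S_\lambda X_\infty)=\lambda^{-1-2H}\Psi_\infty(\lambda^{1+H}t;X_\infty).
\end{equation}
So the probability that $\delta_\infty$ is differentiable at $t$ does not depend on $t$. A concave function is differentiable outside a countable set, so by Fubini's theorem this probability is $1$. We define
\[
\kappa_H=1/\delta_\infty'(1),\qquad\Delta_H=\delta_\infty(1).
\]

\paragraph{Convergence.}
Write $F=r^{1+H}$ and $\Psi_r(t)=r^{-1-2H}\Psi(r^{1+H}t)$. Then $\Psi_r$ is the minimum \eqref{psi} on the dilated region, with gap $S_rX$ and kernel $rG(r\,\cdot)$. On bounded sets this kernel equals $1/(2\pi|y|)+O(r)$, and \eqref{loc} holds for this problem too. By proposition \ref{transfer}, for every $\epsilon>0$ and all large $R$, we have for small $r$, with probability at least $1-\epsilon$,
\[
\sup_{t\leq2}|\Psi_r(t)-\Psi^R(t;S_rX)|\leq Cr.
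\]
Since $S_rX\to X_\infty$ in law, $\Psi_r\to\Psi_\infty$ in law in $C[0,2]$.

By Skorokhod's representation we may assume that the convergence is almost sure, along any given sequence of values of $r$. When convex or concave functions converge, their one-sided derivatives converge wherever the limit is differentiable. Applying this twice gives $\Psi_r'\to\delta_\infty$ on $(0,2)$, and then $\Psi_r''(1+)\to\delta_\infty'(1)$. As $\Psi_r'(1)=\delta(F)/r^H$ and $\Psi_r''(1+)=r/K(F)$, this is the convergence stated in theorem \ref{tlaw}.

Replacing $h$ by $h^N$ changes $\Psi_r(t)$ by at most $2tr^{-H}\sup|h-h^N|$. Dudley's bound gives $\E\sup|h-h^N|\leq CN^{-H}\sqrt{\ln N}$. Lemma \ref{concave} applies to $h^N$, so the same argument proves corollary \ref{ccut}.

\paragraph{Absence of self-averaging.}
Suppose that $\kappa_H$ is constant. By \eqref{ss}, $\delta_\infty'(t)$ is then deterministic for each $t$, and so is $\Psi_\infty(1;X_\infty)$. The minimizer $p$ at unit load has finite energy, so it does not charge $0$. Hence there is $0\leq\varphi\in C_c^\infty(\R^2\setminus\{0\})$ such that $\int\varphi\,dp>0$ with positive probability. On that event, uniqueness of the minimizer gives $\Psi_\infty(1;X_\infty+\varphi)>\Psi_\infty(1;X_\infty)$. This contradicts proposition \ref{tangent}(c). \qed

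\subsection{Moments: proof of theorem \ref{tmom}}\label{smom}
Let $F=r^{1+H}$ with $r\leq1/4$. By \eqref{conc},
\[
\frac r{K(F)}\leq\frac{\delta(F)}{r^H},\qquad\frac{r^H}{\delta(F)}\leq\frac{K(F)}r.
\]
By theorem \ref{tlaw} and uniform integrability, it therefore suffices to bound all positive moments of $\delta(F)/r^H$ and $K(F)/r$, uniformly in $r$.

Testing \eqref{psi} with the uniform pressure on $B(x^*,r)$ gives $\delta(F)\leq2\sup_{|y|\leq r}X+Cr^H$. So the moments of $\delta(F)/r^H$ are bounded by \eqref{up}.

For the stiffness we claim that, for all $\rho,F'>0$,
\begin{equation}\label{load}
\delta(F')\leq\rho^H\quad\Longrightarrow\quad F'\leq C\rho^{1+H}\big(1+V_\rho/\rho^2\big).
\end{equation}
If $\rho>1/4$ this follows from $\delta(F')\geq cF'$, which is a consequence of \eqref{supp}. If $\rho\leq1/4$, then by \eqref{supp} the function $z\mapsto p_{F'}(\bar B(z,\rho))$ vanishes outside a set of area $V_\rho$. Its integral is $\pi\rho^2F'$. By the Cauchy--Schwarz inequality and $G\geq c/|x|$,
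\[
(\pi\rho^2F')^2\leq V_\rho\int_\T p_{F'}(\bar B(z,\rho))^2dz\leq CV_\rho\,\rho^3I(p_{F'})\leq CV_\rho\,\rho^{3+H}F'.
\]
This proves \eqref{load}.

Let $j_0\geq0$ be the least integer such that $\rho=2^{j_0}r$ satisfies $\rho^H\geq2\delta(F)$, and choose $F'$ with $\delta(F')=\rho^H$. By \eqref{conc} and \eqref{load}, $K(F)\leq C\rho(1+V_\rho/\rho^2)$. Therefore, for $q\geq1$,
\[
\E\big[(K(F)/r)^q\big]\leq C_q(1+M_{2q})^{1/2}\sum_{j\geq0}2^{jq}\,\P[j_0=j]^{1/2}.
\]
The constant $M_{2q}$ is finite by proposition \ref{count}. The series is bounded uniformly in $r$ because all moments of $\delta(F)/r^H$ are. \qed

\subsection{The exponent of a single sample: proof of theorem \ref{tas}}\label{sas}
Fix a sample for which $x_\Omega$ is interior and \eqref{asenv} holds. The uniform pressure on $B(x_\Omega,F^\alpha)$ gives $\delta(F)\leq CF^{\alpha(H-\epsilon)}$ for small $F$. By \eqref{supp} and \eqref{asenv}, $p_F$ is supported in a disc of radius $C\delta(F)^{1/(H+\epsilon)}$, so that
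\[
F\delta(F)\geq I(p_F)\geq cF^2\delta(F)^{-1/(H+\epsilon)}.
\]
As $\epsilon$ is arbitrary and $\alpha H=1-\alpha$, we obtain $\delta(F)=F^{1-\alpha+o(1)}$. We now apply \eqref{conc} with $F'=F^{1-\epsilon}$, for which $\delta(F)=o(\delta(F'))$. This gives
\[
F^{\alpha+o(1)}\leq K(F)\leq F^{(1-\epsilon)\alpha+o(1)},
\]
and the theorem follows by letting $\epsilon\to0$. \qed

\end{document}
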